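\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{L\log L}

\begin{document}

\title[Connes' formula and Weyl's laws for fractal measures]
{Connes' integration formula and Weyl's laws\\ for fractal measures}
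\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Connes' integration formula for singular measures with no
rectifiability assumption. If $\mu$ is an Ahlfors regular measure of any
real dimension $\alpha>0$ on a closed $d$-manifold and $f\in\LL(\mu)$, then
every normalized trace $\varphi$ on the weak trace class satisfies
\[
 \varphi\bigl((1-\Delta)^{-\frac d4}(f\mu)(1-\Delta)^{-\frac d4}\bigr)
 =\frac{|\mathbb S^{d-1}|}{(2\pi)^d}\int\frac f\alpha\,d\mu .
\]
Rozenblum had obtained such a formula on rectifiable sets. For Dixmier
traces we extend it to all Frostman measures that have a local dimension
$\alpha(x)$ almost everywhere. Both results allow pseudodifferential factors
of order $-d/2$. The proofs adapt a three-term decomposition of Liu and Zhang.

As an application, we obtain Weyl's law, with the same explicit constant,
on limit sets of convex cocompact Kleinian groups and on nonlattice
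self-similar sets. Cantor measures show that Ahlfors regularity alone does
not give Weyl's law, and that the Frostman condition alone does not give
measurability.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Singular measures at the critical order}

Let $X$ be a closed connected Riemannian manifold of dimension $d\ge1$,
let $\mu$ be a Borel probability measure on $X$, and let $P$ be a classical
pseudodifferential operator of order $-d/2$. For a function $f$ we study the
operator
\[
 T(f)=P^*(f\mu)P,\qquad
 \langle T(f)u,v\rangle=\int f\,Pu\,\overline{Pv}\,d\mu,
\]
on $L_2(X)$. The basic example is $P=(1-\Delta)^{-d/4}$. Then $T(f)$ is the
Birman--Schwinger operator of $(1-\Delta)^{d/2}-f\mu$. For $d=2$ its
eigenvalues also describe a membrane with mass distribution $f\mu$.

The order $-d/2$ is critical for Cwikel's estimate \cite{Cw77}. When $\mu$ is
the volume, the substitute is the weak trace class bound
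\begin{equation}\label{eq:solomyak}
 \|T(f)\|_{1,\infty}\le C\|f\|_{\LL(\mu)},
\end{equation}
due to Solomyak \cite{Sol95} for even $d$; see \cite{SZ22,Roz22,Po22} for all
$d$. Karuhanga and Shargorodsky \cite{KS20} in the plane, and Rozenblum and
Shargorodsky \cite{RS21} in general, extended it to measures that are
\emph{Ahlfors $\alpha$-regular} for some $\alpha>0$:
\begin{equation}\label{eq:ahlfors}
 C_0^{-1}r^\alpha\le\mu(B(x,r))\le C_0r^\alpha,
 \qquad x\in\supp\mu,\quad 0<r\le1 .
\end{equation}
A special feature of the critical order is that the decay rate in
\eqref{eq:solomyak} does not depend on $\alpha$. For related recent estimates
with singular measures, see \cite{NR26,BRT26}.

\subsection{Noncommutative integration beyond rectifiable sets}

Let $p$ be the principal symbol of $P$, and put
\[
 w(x)=\frac1{(2\pi)^d}\int_{S_x^*X}|p(x,\xi)|^2\,d\xi,
 \qquad c_d=\frac{|\mathbb S^{d-1}|}{(2\pi)^d}.
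\]
Thus $w=c_d$ in the basic example. If $\mu$ is the volume and $f$ is smooth,
Connes' trace theorem \cite{Co88} says that all Dixmier traces of $T(f)$ equal
$d^{-1}\int fw\,d\mu$. An operator on which all Dixmier traces agree is called
\emph{measurable}. For densities in $\LL$, measurability follows from the
eigenvalue asymptotics in \cite{SZ23,Roz22,Po22}.

Rozenblum \cite{Roz22} took up the problem of noncommutative integration
against a singular measure. He proved eigenvalue asymptotics, and hence
measurability and a trace formula, for Ahlfors regular measures on
rectifiable sets. The argument reduces to Lipschitz surfaces, so the dimension
must be an integer. This leaves the following question.

\begin{quote}
\emph{Is $T(f)$ measurable for every Ahlfors regular measure? If so, what is
its trace?}
\end{quote}

Some fractal measures have been studied through their special structure.
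Self-similar measures were treated by Solomyak and Verbitsky \cite{SV95} and
by Naimark and Solomyak \cite{NS95}. The renewal method used in that setting
allows periodic oscillations and, as far as we know, has not produced a closed
formula for the coefficient. Berestycki and Wong \cite{BW23} proved a Weyl law,
in probability and with an explicit constant, for the random measures of
Liouville quantum gravity in the plane. We know of no earlier trace formula
for general unrectifiable measures.

\subsection{Main results}

We answer the question: $T(f)$ is always measurable, and its trace is given by
Connes' formula with the dimension of $\mu$ in place of $d$.

The starting point is a formula for the sum $S_N(T)$ of the $N$ largest
singular values of $T$. For $t\ge1$ let
\[
 r_t(x)=\sup\{r\in(0,1]:\mu(B(x,r))\le1/t\}.
\]
We first assume that $\mu$ is \emph{doubling and reverse doubling}: there are
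$C_0,\beta>0$ such that
\begin{equation}\label{eq:doubling}
 \mu(B(x,2r))\le C_0\,\mu(B(x,r)),\qquad
 \mu(B(x,r))\le C_0(r/R)^\beta\mu(B(x,R))
\end{equation}
for $x\in\supp\mu$ and $0<r\le R\le1$. This is weaker than \eqref{eq:ahlfors}
and allows multifractal measures.

\begin{theorem}[cf.\ Theorem~\ref{thm:remainder}]\label{thm:A}
Assume \eqref{eq:doubling}. Then \eqref{eq:solomyak} holds, and for $f\ge0$
and all $N\ge1$,
\[
 \Bigl|S_N(T(f))-\int fw\log\frac1{r_N}\,d\mu\Bigr|\le C\|f\|_{\LL(\mu)}.
\]
\end{theorem}

The method comes from the work of Liu and Zhang \cite{LZ26} on quantum tori.
They prove the analogue of \eqref{eq:solomyak} by splitting a square root of
the operator into three terms. The low frequencies have finite rank. The
frequencies above a threshold depending on $f$ have small norm, by a
Cauchy--Schwarz argument derived from \cite{HKRV23}. The remaining frequencies
form a Hilbert--Schmidt operator, and their harmonic sum accounts for the
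logarithm in $\LL$.

We keep this scheme and add two things. First, both thresholds now depend on
the point, through the masses of the balls around it. Second, we choose the
finite-rank term to be almost orthogonal to the other two in the
Hilbert--Schmidt inner product. Its norm can be computed, so the decomposition
gives the leading term from both sides.

Under \eqref{eq:ahlfors} we have $\log(1/r_N)=\alpha^{-1}\log N+O(1)$. A bounded
remainder is enough to evaluate every trace, continuous or not.

\begin{theorem}[cf.\ Theorem~\ref{thm:connes}]\label{thm:B}
Let $\mu$ be Ahlfors $\alpha$-regular, $\alpha>0$, and let $f\in\LL(\mu)$.
For every normalized trace $\varphi$ on $\cL_{1,\infty}$,
\[
 \varphi(T(f))=\frac1\alpha\int fw\,d\mu .
\]
\end{theorem}

For Dixmier traces much less is needed. We call $\mu$ a \emph{Frostman measure}
if
\begin{equation}\label{eq:frostman}
 \mu(B(x,r))\le C_0r^\beta,\qquad x\in X,\quad r>0,
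\end{equation}
for some $C_0,\beta>0$. This is the largest class in which an $\LL$ estimate
can hold, even for the operator norm (Remark~\ref{rem:necessary}).
The \emph{local dimension} of $\mu$ at $x$ is
\[
 \alpha(x)=\lim_{r\downarrow0}\frac{\log\mu(B(x,r))}{\log r},
\]
when the limit exists. We write $\lambda_j^\pm(T)$ for the eigenvalues of the
positive and negative parts of a compact selfadjoint operator $T$.

\begin{theorem}[cf.\ Theorems~\ref{thm:frostman} and~\ref{thm:dixmier}]
\label{thm:C}
Let $\mu$ be a Frostman measure whose local dimension exists almost
everywhere, and let $f\in\LL(\mu)$. Then $T(f)$ belongs to the Dixmier ideal
and is measurable, with
\[
 \Tr_\omega T(f)=\int\frac{f(x)w(x)}{\alpha(x)}\,d\mu(x).
\]
If $f$ is real, then
$(\log N)^{-1}\sum_{j<N}\lambda_j^\pm(T(f))\to\int f_\pm w\,\alpha^{-1}d\mu$.
\end{theorem}

For $f\ge0$, Theorem~\ref{thm:dixmier} also gives a necessary and sufficient
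condition for measurability with no assumption on local dimensions.
Theorem~\ref{thm:C} determines the constant in any Weyl law that such a measure
may satisfy. In particular it accounts for the constant in \cite{BW23}; see
Remark~\ref{rem:gmc}.

The logarithmic mean cannot be removed in general, even under
\eqref{eq:ahlfors} (Proposition~\ref{prop:examples}). We remove it when $\mu$
has enough conformal symmetries.

\begin{theorem}[cf.\ Theorem~\ref{thm:weyl} and Corollary~\ref{cor:sets}]
\label{thm:D}
Let $\mu$ be the normalized Hausdorff measure on one of the following sets, and
let $\alpha$ be its Hausdorff dimension:
\begin{enumerate}
\item the limit set in $\mathbb S^d$ of a nonelementary convex cocompact
Kleinian group;
\item a nonlattice self-similar set with the open set condition, placed in a
flat torus.
\end{enumerate}
Then, for every real $f\in\LL(\mu)$,
\[
 \lim_{j\to\infty}j\,\lambda_j^\pm
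 \bigl((1-\Delta)^{-\frac d4}(f\mu)(1-\Delta)^{-\frac d4}\bigr)
 =\frac{c_d}{\alpha}\int f_\pm\,d\mu .
\]
\end{theorem}

Here ergodicity shows that the rescaled counting function varies slowly, and
the bounded remainder in Theorem~\ref{thm:A} then forces it to converge.
The idea of identifying a spectrally defined measure through conformal
covariance goes back to Connes and Sullivan; see \cite[Section~IV.3]{Co94}
and \cite{CSZ17}. Theorem~\ref{thm:D} complements the asymptotics of
\cite{Roz22} on rectifiable sets, which we do not reprove.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects facts on operator ideals and frequency
decompositions. The three-term decomposition is carried out in
Section~\ref{sec:decomposition}, for an arbitrary measure.
Section~\ref{sec:consequences} derives the formulas for eigenvalue sums.
Section~\ref{sec:weyl} proves the integration formulas and Weyl's laws, and
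ends with two counterexamples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Operator ideals and traces}\label{subsec:ideals}

For a compact operator $B$, let $\sigma_0(B)\ge\sigma_1(B)\ge\cdots$ be its
singular values, and put
\[
 d_B(s)=\#\{j:\sigma_j(B)>s\},\qquad S_N(B)=\sum_{j<N}\sigma_j(B).
\]
We write $\cL_p$ for the Schatten ideals and $\cL_{p,\infty}$ for the weak ones,
with $\|B\|_{p,\infty}=\sup_j(j+1)^{1/p}\sigma_j(B)$. The subspace
$(\cL_{1,\infty})_0$ is defined by $j\sigma_j(B)\to0$. It contains $\cL_1$ and
all products of an element of $\cL_2$ with an element of $\cL_{2,\infty}$.
The Dixmier ideal $\cM_{1,\infty}$ is defined by $S_N(B)=O(\log(N+1))$.

We use the standard inequalities
\begin{equation}\label{eq:fan}
 d_{B+C}(s+t)\le d_B(s)+d_C(t),\qquad
 S_N(BC)\le\sum_{j<N}\sigma_j(B)\sigma_j(C),
\end{equation}
and $\|BC\|_{1,\infty}\le2\|B\|_{2,\infty}\|C\|_{2,\infty}$.
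For selfadjoint $B$ put $\lambda_j^\pm(B)=\sigma_j(B_\pm)$. Ky Fan's principle
reads
\begin{equation}\label{eq:variational}
 S_N(B_\pm)=\sup\{\pm\Tr(B\Pi):\Pi\text{ an orthogonal projection},\
 \rank\Pi\le N\}.
\end{equation}
Hence $|S_N(B_\pm)-S_N(C_\pm)|\le S_N(B-C)$. If $B\ge0$ is not yet known to be
compact, we define $S_N(B)$ by \eqref{eq:variational}.
The limits $\lim_jj\lambda_j^\pm(B)$ are unchanged by selfadjoint perturbations
in $(\cL_{1,\infty})_0$. Their existence and their values pass to limits in
$\cL_{1,\infty}$. For these facts see \cite[Chapter~11]{BS87}.

A trace $\varphi$ on $\cL_{1,\infty}$ is a unitarily invariant linear functional.
It is normalized if it equals $1$ on $\operatorname{diag}(1,\frac12,\frac13,\dots)$.
A Dixmier trace $\Tr_\omega$ on $\cM_{1,\infty}$ is the linear extension of
$B\mapsto\omega(S_N(B)/\log(N+1))$, $B\ge0$, where $\omega$ is a dilation
invariant extended limit. The next lemma is taken from
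\cite[Theorem~10.1.3]{LSZ13} and \cite{LSS05}.

\begin{lemma}\label{lem:traces}
\textup{(i)} If $0\le B\in\cL_{1,\infty}$ and $S_N(B)=c\log N+O(1)$, then
$\varphi(B)=c$ for every normalized trace $\varphi$.

\textup{(ii)} An operator $0\le B\in\cM_{1,\infty}$ is measurable if and only if
$S_N(B)/\log N$ converges.
\end{lemma}

\subsection{Measures and densities}

Balls are open, and $\mu$ is always a Borel probability measure. The norm of
$\LL(\mu)$ is the Luxemburg norm for $t\log(e+t)$. This space is separable and
simple functions are dense in it. Also
$\|\mathbf1_E\|_{\LL}\le C\mu(E)\log(e/\mu(E))$.

For $0\le f\in L_1(\mu)$, consider the map
\[
 A:C^\infty(X)\to L_2(f\mu),\qquad Au=Pu .
\]
If it extends boundedly to $H=L_2(X)$, then $T(f)=A^*A$. For complex $f$ we have
$T(f)=A^*(\sgn f)A$, where $A$ is the map associated with $|f|$.

For integers $k\ge0$ and real $t\ge1$, set
\[
 m_k(x)=\mu(B(x,2^{-k})),\qquad \kappa_t(x)=\min\{k\ge0:m_k(x)\le1/t\}.
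\]
These are Borel functions. If $\mu$ has no atoms, then $\kappa_t$ is finite and
\begin{equation}\label{eq:kappa-r}
 2^{-\kappa_t(x)}\le r_t(x)\le2^{1-\kappa_t(x)}.
\end{equation}

For each $k\ge0$, choose a maximal $2^{-k-1}$-separated subset of $X$. It gives
a finite Borel partition $\cD_k$ of $X$ into cells $I\subset B(z_I,2^{-k-1})$,
where the centers $z_I$ are the chosen points. Note that $I\subset B(x,2^{-k})$
for every $x\in I$. For fixed $c$, the balls $B(z_I,c2^{-k})$, $I\in\cD_k$,
have overlap bounded uniformly in $k$.

\subsection{Dyadic pieces of a critical operator}

Put $\Lambda=(1-\Delta)^{1/2}$ and $E_k=\mathbf1_{[2^k,2^{k+1})}(\Lambda)$, $k\ge0$.
Define $a_k(x)\in E_kH$ by
\[
 \langle u,a_k(x)\rangle=(PE_ku)(x),\qquad u\in H .
\]
Then $a_k(x)\perp a_l(y)$ whenever $k\ne l$. The operator $PP^*$ is classical of
order $-d$, so its kernel satisfies
\begin{equation}\label{eq:log-kernel}
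 G(x,y)=w(x)\log\frac1{\dist(x,y)}+O(1);
\end{equation}
see \cite[Chapter~7]{GVF01}.

\begin{lemma}\label{lem:pieces}
With constants depending only on $X$ and $P$,
\begin{gather}
 \|a_k(x)\|\le C,\qquad \|a_k(x)-a_k(y)\|\le C2^k\dist(x,y),\label{eq:a1}\\
 \sum_{k\ge0}\sum_{I\in\cD_k}\sup_{x\in I}|\langle u,a_k(x)\rangle|^2
 \le C\|u\|^2,\label{eq:a2}\\
 \sum_{k<n}\|a_k(x)\|^2=w(x)\,n\log2+O(1).\label{eq:a3}
\end{gather}
\end{lemma}

\begin{proof}
The function $v=PE_ku$ satisfies $\|v\|_{W_2^j}\le C_j2^{k(j-d/2)}\|E_ku\|$.
For $I\in\cD_k$, the rescaled Sobolev inequality gives
\[
 \sup_I\bigl(|v|^2+2^{-2k}|\nabla v|^2\bigr)
 \le C\sum_{j=0}^{d+1}2^{k(d-2j)}\int_{B(z_I,2^{-k})}|\nabla^jv|^2 .
\]
By bounded overlap, the sum of the right-hand side over $I\in\cD_k$ is at most
$C\|E_ku\|^2$. This proves \eqref{eq:a1} and \eqref{eq:a2}.

Let $\psi$ be the indicator of $B(x,2^{-n})$ divided by its volume. Since $w$ is
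smooth, \eqref{eq:log-kernel} gives $\|P^*\psi\|^2=w(x)n\log2+O(1)$. Moreover,
\[
 \sum_{k\ge n}\|E_kP^*\psi\|^2\le2^{-nd}\|\Lambda^{d/2}P^*\psi\|^2
 \le C2^{-nd}\|\psi\|^2\le C .
\]
For $k<n$ we have $E_kP^*\psi=\int\psi(y)a_k(y)\,dy$. Thus
$\|E_kP^*\psi\|^2=\|a_k(x)\|^2+O(2^{k-n})$ by \eqref{eq:a1}. Summing over $k$
proves \eqref{eq:a3}.
\end{proof}

\section{A three-term decomposition for an arbitrary measure}
\label{sec:decomposition}

No regularity of $\mu$ is assumed in this section. We cut the frequencies at two
levels $2^{\kappa(x)}\le2^{\kappa'(x)}$. The resulting terms correspond to those
in the proof of \cite[Theorem~3.1]{LZ26}.

\begin{theorem}\label{thm:decomposition}
Let $0\le f\in L_1(\mu)$ and $s>0$. Let $\kappa\le\kappa'$ be Borel functions from
$\supp\mu$ to $\{0,1,2,\dots\}$, with $\kappa$ bounded. Suppose that
\begin{equation}\label{eq:light}
 f(x)\sum_{k\ge\kappa'(x)}m_k(x)\le s\quad\mu\text{-a.e.},\qquad
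 D:=\int f\,(1+\kappa'-\kappa)\,d\mu<\infty .
\end{equation}
Let $n$ be the number of pairs $(k,I)$ such that $I\in\cD_k$ contains a point
$x\in\supp\mu$ with $\kappa(x)=k$, and put
\[
 M=\log2\int fw\kappa\,d\mu .
\]
Then $A$ is bounded and lies within $Cs^{1/2}$ of a compact operator. Moreover,
\begin{align}
 S_N(T(f))^{1/2}&\le M^{1/2}+C(D+Ns)^{1/2},&&N\ge1,\label{eq:rough}\\
 -C\|f\|_{L_1(\mu)}\le S_N(T(f))-M&\le C(D+Ns),&&N\ge n.\label{eq:fine}
\end{align}
The constant $C$ depends only on $X$ and $P$.
\end{theorem}

\begin{proof}
For $x\in\supp\mu$, let $z(x)$ be the center of the cell of $\cD_{\kappa(x)}$ that
contains $x$. Define
\[
 v(x)=\sum_{k<\kappa(x)}a_k(z(x)),\qquad
 e(x)=\sum_{k<\kappa(x)}\bigl(a_k(x)-a_k(z(x))\bigr)
      +\sum_{\kappa(x)\le k<\kappa'(x)}a_k(x).
\]
Let $\mathcal P$ be the linear span of the spaces $E_kH$. It is dense in
$C^\infty(X)$. On $\mathcal P$ we have $A=F+Q+R$, where
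\[
 (Fu)(x)=\langle u,v(x)\rangle,\qquad
 (Qu)(x)=\sum_{k\ge\kappa'(x)}\langle u,a_k(x)\rangle,\qquad
 (Ru)(x)=\langle u,e(x)\rangle .
\]

The function $v$ takes at most $n$ values, so $\rank F\le n$. Since
$\dist(x,z(x))\le2^{-\kappa(x)}$, estimate \eqref{eq:a1} gives
$\|a_k(x)-a_k(z(x))\|\le C2^{k-\kappa(x)}$. Orthogonality in $k$ and
\eqref{eq:a3} now yield
\begin{equation}\label{eq:rows}
\begin{gathered}
 \|v(x)\|^2=w(x)\kappa(x)\log2+O(1),\qquad |\langle v(x),e(x)\rangle|\le C,\\
 \|e(x)\|^2\le C\bigl(1+\kappa'(x)-\kappa(x)\bigr).
\end{gathered}
\end{equation}
Integrating against $f\mu$, we obtain the Hilbert--Schmidt bounds
\begin{equation}\label{eq:HS}
 \|F\|_2^2=M+O(\|f\|_{L_1(\mu)}),\qquad \|R\|_2^2\le CD .
\end{equation}

Next we bound $Q$. On $\supp\mu$ all $m_k$ are positive. The Cauchy--Schwarz
inequality and \eqref{eq:light} give
\[
 f(x)|(Qu)(x)|^2\le s\sum_{k\ge0}\frac{|\langle u,a_k(x)\rangle|^2}{m_k(x)} .
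\]
If $x\in I\in\cD_k$, then $m_k(x)\ge\mu(I)$. Hence $\int_Im_k^{-1}d\mu\le1$, and
\eqref{eq:a2} implies
\begin{equation}\label{eq:Q}
 \|Q\|^2\le Cs .
\end{equation}
So $A$ is bounded, and it differs from the compact operator $F+R$ by at most
$Cs^{1/2}$. If $\Pi$ is a projection of rank at most $N$, then
\[
 \Tr(T(f)\Pi)^{1/2}=\|A\Pi\|_2\le\|F\|_2+\|R\|_2+N^{1/2}\|Q\| .
\]
Since $\|f\|_{L_1(\mu)}\le D$, this proves \eqref{eq:rough}.

For \eqref{eq:fine}, let $\Pi$ be a finite-rank projection whose range contains
all the vectors $v(x)$. Then $F\Pi=F$, and therefore
\[
 \|A\Pi\|_2^2=\|F\|_2^2+2\operatorname{Re}\Tr\bigl((Q+R)F^*\bigr)
 +\|(Q+R)\Pi\|_2^2 .
\]
Let $v_i$ be the values of $v$, and put $X_i=\{v=v_i\}$. Then
$F=\sum_i\langle\cdot,v_i\rangle\mathbf1_{X_i}$, so
\[
 \Tr\bigl((Q+R)F^*\bigr)=\sum_i\int_{X_i}(Qv_i+Rv_i)\,f\,d\mu .
\]
For $x\in X_i$, the vector $v_i$ has components only in the spaces $E_kH$ with
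$k<\kappa(x)$. Hence $(Qv_i)(x)=0$. Also $(Rv_i)(x)=\langle v(x),e(x)\rangle$ is
bounded by \eqref{eq:rows}. We conclude that
\begin{equation}\label{eq:pythagoras}
 \|A\Pi\|_2^2=M+\|(Q+R)\Pi\|_2^2+O(\|f\|_{L_1(\mu)}).
\end{equation}

Let $N\ge n$. Taking for $\Pi$ the projection onto the span of the $v_i$ gives
the lower bound in \eqref{eq:fine}. Every projection of rank at most $N$ is
dominated by a projection $\Pi$ as above of rank at most $2N$. For such $\Pi$,
\[
 \|(Q+R)\Pi\|_2^2\le4N\|Q\|^2+2\|R\|_2^2\le C(Ns+D).
\]
Together with \eqref{eq:pythagoras}, this gives the upper bound.
\end{proof}

\section{Consequences of the decomposition}\label{sec:consequences}

We now choose $\kappa$ and $\kappa'$, first under \eqref{eq:doubling} and then
under \eqref{eq:frostman}. Constants may also depend on $C_0$ and $\beta$.

\subsection{Eigenvalue sums with bounded remainder}

\begin{theorem}\label{thm:remainder}
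Assume \eqref{eq:doubling}, and let $f\in\LL(\mu)$. Then
$\|T(f)\|_{1,\infty}\le C\|f\|_{\LL}$. If $f\ge0$, then
\begin{equation}\label{eq:remainder}
 \Bigl|S_N(T(f))-\int fw\log\frac1{r_N}\,d\mu\Bigr|\le C\|f\|_{\LL},
 \qquad N\ge1 .
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $f\ge0$ and $\|f\|_{\LL}=1$. On $\supp\mu$, reverse doubling
gives $m_{k+l}\le C_02^{-\beta l}m_k$. In particular,
\begin{equation}\label{eq:kappa-slow}
 0\le\kappa_{bt}-\kappa_t\le C\log(eb),\qquad b,t\ge1 .
\end{equation}
Fix $t\ge1$ and take
\[
 \kappa=\kappa_t,\qquad \kappa'=\kappa_t+\lceil\beta^{-1}\log_2(1+f)\rceil .
\]
The function $\kappa$ is bounded by \eqref{eq:kappa-slow}, since $\kappa_1=0$.
We have
\[
 f\sum_{k\ge\kappa'}m_k\le Cf\,2^{-\beta(\kappa'-\kappa)}m_\kappa\le\frac Ct,
 \qquad D\le C\int f\log(e+f)\,d\mu\le C .
\]
So Theorem~\ref{thm:decomposition} applies with $s=C/t$. Letting $t\to\infty$
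shows that $T(f)$ is compact.

We claim that $n\le bt$ for a constant $b\ge1$. There are $O(1)$ pairs $(k,I)$
with $k=0$. For each other pair choose $x\in I\cap\supp\mu$ with $\kappa_t(x)=k$,
and put $B_{k,I}=B(x,2^{-k})$. Since $m_{k-1}(x)>1/t$, doubling gives
\[
 (C_0t)^{-1}\le\mu(B_{k,I})\le t^{-1}.
\]
If $y\in B_{k,I}\cap\supp\mu$, doubling also gives
$(C_0^2t)^{-1}\le m_k(y)\le C_0t^{-1}$. By reverse doubling, a given $y$ satisfies
this for a bounded number of values of $k$. For each $k$, the balls $B_{k,I}$
have bounded overlap. Hence $\sum\mu(B_{k,I})\le C$, which proves the claim.

For $N\ge b$, take $t=N/b$. Then \eqref{eq:remainder} follows from
\eqref{eq:fine}, \eqref{eq:kappa-slow} and \eqref{eq:kappa-r}. For $N<b$, both
terms in \eqref{eq:remainder} are bounded, by monotonicity in $N$.
Subtracting two instances of \eqref{eq:remainder} and using
\eqref{eq:kappa-slow}, we get
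\[
 N\sigma_{2N-1}(T(f))\le S_{2N}(T(f))-S_N(T(f))\le C .
\]
Also $\sigma_0(T(f))=S_1(T(f))\le C$. Thus
$\|T(f)\|_{1,\infty}=\|A\|_{2,\infty}^2\le C$. The bound for complex $f$ follows
from $T(f)=A^*(\sgn f)A$.
\end{proof}

\subsection{Frostman measures}

\begin{theorem}\label{thm:frostman}
Let $\mu$ be a Frostman measure and let $f\in\LL(\mu)$. Then $T(f)$ is compact and
\begin{equation}\label{eq:dixmier-bound}
 S_N(T(f))\le C\|f\|_{\LL}\log(N+1),\qquad N\ge1 .
\end{equation}
If $f\ge0$ and $W(t)=\int fw\log(1/r_t)\,d\mu$, then
\begin{equation}\label{eq:limsup}
 \limsup_{N\to\infty}\frac{S_N(T(f))}{\log N}
 =\limsup_{t\to\infty}\frac{W(t)}{\log t},
\end{equation}
and the same identity holds for the lower limits.
\end{theorem}

\begin{proof}
By \eqref{eq:fan} we may assume that $f\ge0$ and $\|f\|_{\LL}=1$.
Condition \eqref{eq:frostman} gives
\begin{equation}\label{eq:frostman-kappa}
 \kappa_t\le C\log(et),\qquad
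 \sum_{k\ge\kappa_t}m_k\le\sum_{k\ge0}\min\{t^{-1},C_02^{-\beta k}\}
 \le\frac{C\log(et)}t .
\end{equation}
Fix $t\ge3$. Take $\kappa=\kappa_t$ and
\[
 \kappa'(x)=\begin{cases}
 \kappa_t(x),&f(x)\le\log t,\\
 \kappa_{t(1+f(x))^2}(x),&f(x)>\log t.
 \end{cases}
\]
By \eqref{eq:frostman-kappa}, condition \eqref{eq:light} holds with
$s=Ct^{-1}\log^2t$ and
\[
 D\le1+C\int_{\{f>\log t\}}f\,\bigl(\log t+\log(e+f)\bigr)\,d\mu .
\]
Thus $D\le C\log t$, and $D=o(\log t)$ as $t\to\infty$. Since $s\to0$, the operator
$T(f)$ is compact. We also have $M=W(t)+O(1)$ and $M\le C\log t$. Estimate
\eqref{eq:rough} with $t=3N^2$ now gives \eqref{eq:dixmier-bound}.

If $\kappa_t(x)=k\ge1$, then $\mu(B(x,2^{1-k}))>1/t$. By bounded overlap, at most
$Ct$ cells of $\cD_k$ contain such a point. Hence $n\le C_1t\log t$.
From \eqref{eq:rough} and \eqref{eq:fine} we obtain
\begin{align*}
 S_N(T(f))&\le W(t)+o(\log t)&&\text{if }N\le t/\log^2t,\\
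 S_N(T(f))&\ge W(t)-C&&\text{if }N\ge C_1t\log t .
\end{align*}
In each line, either of $N$ and $t$ can be prescribed and the other chosen so
that $\log N/\log t\to1$. This proves both identities.
\end{proof}

\begin{remark}\label{rem:necessary}
For $P=\Lambda^{-d/2}$, the bound $\|T(f)\|\le C\|f\|_{\LL}$ already forces
\eqref{eq:frostman}. Indeed, let $B=B(x,2^{-n})$ and $u=\sum_{k<n}a_k(x)$.
By Lemma~\ref{lem:pieces}, both $\|u\|^2$ and the values of $Pu$ on $B$ equal
$c_dn\log2+O(1)$. So $\|T(\mathbf1_B)\|\ge cn\mu(B)$ for large $n$, with $c>0$.
If $\mu(B)>0$, the assumed bound gives $n\le C\log(e/\mu(B))$.
\end{remark}

\subsection{Localization}\label{subsec:localization}

Let $\mu$ be a Frostman measure. By Theorem~\ref{thm:frostman}, restriction defines
a bounded map $\iota:W_2^{d/2}(X)\to L_2(\mu)$. Its adjoint sends $h$ to
$h\mu\in W_2^{-d/2}(X)$. For a classical operator $B$ of order $-d$, put
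$B_\mu=\iota B\iota^*$. This is the integral operator on $L_2(\mu)$ with the same
kernel as $B$. To see this, mollify $h\mu$ for bounded $h$. The mollified measures
satisfy \eqref{eq:frostman} uniformly, so the logarithmic singularity of the
kernel is uniformly integrable.

For bounded $f\ge0$, define
\[
 K(f)=f^{1/2}(PP^*)_\mu f^{1/2}=(f^{1/2}\iota P)(f^{1/2}\iota P)^* .
\]
It has the same nonzero eigenvalues as $T(f)$.

\begin{lemma}\label{lem:lower-order}
If $B$ has order $-d-1$, then $B_\mu\in\cL_1$. If bounded functions $f_1,f_2\ge0$
vanish outside disjoint compact sets, then
$K(f_1+f_2)-K(f_1)-K(f_2)\in\cL_1$.
\end{lemma}

\begin{proof}
The operator $\Lambda^{-(d+1)/2}$ maps $H$ boundedly into $C(X)$. Hence
$V=\iota\Lambda^{-(d+1)/2}$ is Hilbert--Schmidt. The first assertion follows from
$B_\mu=V(\Lambda^{(d+1)/2}B\Lambda^{(d+1)/2})V^*$. For the second, choose smooth
$\chi_1,\chi_2$ with disjoint supports and $\chi_if_i=f_i$. Then apply the first
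assertion to the smoothing operator $\chi_1PP^*\chi_2$.
\end{proof}

\begin{remark}\label{rem:log}
Suppose that $\mu$ has compact support in $\RR^d$, which we place in a large flat
torus, and that $P=\Lambda^{-d/2}$. Let $L_\mu$ be the operator on $L_2(\mu)$ with
kernel $\log(1/|x-y|)$. Away from the origin, the Fourier transform of
$c_d\log(1/|x|)$ is $|\xi|^{-d}$. So $K(1)-c_dL_\mu\in\cL_1$, and our results also
describe the spectrum of the logarithmic potential of $\mu$.
\end{remark}

Call a real function \emph{separated} if it is bounded and its positive and
negative parts vanish outside disjoint compact sets. By inner regularity,
separated functions are dense among the real functions in $\LL(\mu)$.

\begin{lemma}\label{lem:signs}
Let $f$ be separated. Then $T(f)$ has the same nonzero eigenvalues as
$K(f_+)-K(f_-)+Z$, where $Z=Z^*$ and $S_N(Z)=O(\sqrt{\log(N+1)})$. Under
\eqref{eq:doubling}, we have $Z\in(\cL_{1,\infty})_0$.
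\end{lemma}

\begin{proof}
Put $J=\sgn f$, $K=K(|f|)$ and $K_0=K(f_+)+K(f_-)$. By the polar decomposition of
$|f|^{1/2}\iota P$, the operators $T(f)$ and $K^{1/2}JK^{1/2}$ have the same nonzero
eigenvalues. The Powers--St{\o}rmer inequality \cite{PS70},
\[
 \|K^{1/2}-K_0^{1/2}\|_2^2\le\|K-K_0\|_1,
\]
and Lemma~\ref{lem:lower-order} show that $V=K^{1/2}-K_0^{1/2}\in\cL_2$.
Since $J$ commutes with $K_0$,
\[
 K^{1/2}JK^{1/2}=K(f_+)-K(f_-)+Z,\qquad Z=VJK^{1/2}+K_0^{1/2}JV .
\]
By \eqref{eq:fan}, $S_N(Z)\le\|V\|_2(S_N(K)^{1/2}+S_N(K_0)^{1/2})$, and we apply
\eqref{eq:dixmier-bound}. Under \eqref{eq:doubling}, both square roots belong to
$\cL_{2,\infty}$, so $Z\in(\cL_{1,\infty})_0$.
\end{proof}

Note that $K(f_+)$ and $K(f_-)$ act on orthogonal subspaces. They are therefore the
positive and negative parts of their difference.

\section{Integration formulas and Weyl's laws for fractal measures}\label{sec:weyl}

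\subsection{Connes' integration formula}

Let $P_1,P_2$ be classical operators of order $-d/2$ with principal symbols
$p_1,p_2$. We write $P_2^*(f\mu)P_1$ for the operator with form
$\int f\,P_1u\,\overline{P_2v}\,d\mu$, and set
\[
 w_{12}(x)=\frac1{(2\pi)^d}\int_{S_x^*X}p_1(x,\xi)\overline{p_2(x,\xi)}\,d\xi .
\]
By polarization in $(P_1,P_2)$ and linearity in $f$, trace formulas for these
operators reduce to the case $P_1=P_2$, $f\ge0$.

\begin{theorem}\label{thm:connes}
Let $\mu$ be Ahlfors $\alpha$-regular, $\alpha>0$, and let $f\in\LL(\mu)$.
If $f\ge0$, then
\begin{equation}\label{eq:ahlfors-sum}
 S_N(T(f))=\frac{\log N}\alpha\int fw\,d\mu+O(\|f\|_{\LL}).
\end{equation}
For every complex $f\in\LL(\mu)$ and every normalized trace $\varphi$ on
$\cL_{1,\infty}$,
\[
 \varphi\bigl(P_2^*(f\mu)P_1\bigr)=\frac1\alpha\int fw_{12}\,d\mu .
\]
\end{theorem}

\begin{proof}
Condition \eqref{eq:ahlfors} implies \eqref{eq:doubling}. It also implies
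$\log(1/r_N)=\alpha^{-1}\log N+O(1)$ uniformly on $\supp\mu$. So
Theorem~\ref{thm:remainder} gives \eqref{eq:ahlfors-sum} and membership in
$\cL_{1,\infty}$. The trace formula follows from Lemma~\ref{lem:traces}(i).
\end{proof}

\begin{theorem}\label{thm:dixmier}
Let $\mu$ be a Frostman measure and let $f\in\LL(\mu)$.

\textup{(i)} If $f\ge0$, then $T(f)$ is measurable if and only if
$(\log t)^{-1}\int fw\log(1/r_t)\,d\mu$ converges as $t\to\infty$. The limit is
then the Dixmier trace of $T(f)$.

\textup{(ii)} If the local dimension $\alpha(x)$ exists for $\mu$-almost every $x$,
then every Dixmier trace satisfies
\[
 \Tr_\omega\bigl(P_2^*(f\mu)P_1\bigr)=\int\frac{fw_{12}}\alpha\,d\mu .
\]
If in addition $f$ is real, then
\begin{equation}\label{eq:log-weyl}
 \lim_{N\to\infty}\frac1{\log N}\sum_{j<N}\lambda_j^\pm(T(f))
 =\int\frac{f_\pm w}\alpha\,d\mu .
\end{equation}
\end{theorem}

\begin{proof}
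Part (i) follows from Theorem~\ref{thm:frostman} and Lemma~\ref{lem:traces}(ii).

For (ii), let $x\in\supp\mu$ be a point where $\alpha(x)$ exists. Then
$\alpha(x)\ge\beta$. As $t\to\infty$, the index $k=\kappa_t(x)$ tends to infinity,
and $m_k(x)\le1/t<m_{k-1}(x)$. Hence
\[
 \frac{\log(1/r_t(x))}{\log t}\longrightarrow\frac1{\alpha(x)} .
\]
For $t\ge3$ these quotients are uniformly bounded by \eqref{eq:frostman-kappa}.
Dominated convergence and Theorem~\ref{thm:frostman} give \eqref{eq:log-weyl} for
$f\ge0$, and with it the trace formula. Lemma~\ref{lem:signs} extends
\eqref{eq:log-weyl} to separated $f$. Finally, for real $f$ and $h$,
\[
 |S_N(T(f)_\pm)-S_N(T(h)_\pm)|\le C\|f-h\|_{\LL}\log(N+1)
\]
by \eqref{eq:variational} and \eqref{eq:dixmier-bound}. The general case follows by
density.
\end{proof}

\begin{remark}\label{rem:gmc}
A Gaussian multiplicative chaos on a cube in $\RR^d$, with parameter $\gamma^2<2d$,
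is almost surely a multiple of a Frostman measure with local dimension
$d-\gamma^2/2$; see \cite{RV14,Ber23}. Thus \eqref{eq:log-weyl} holds almost surely,
in every dimension. For $d=2$ and $P=\Lambda^{-1}$ the coefficient is
$1/(2\pi(2-\gamma^2/2))$. This agrees with \cite{BW23}, where the Laplacian carries
a factor $\frac12$. Our statement is almost sure but concerns logarithmic means, so
it does not contain the theorem of \cite{BW23}.
\end{remark}

\subsection{Weyl's law from conformal symmetries}

From now on $P=\Lambda^{-d/2}$, so $w=c_d$ and $G$ is the kernel of $\Lambda^{-d}$.

\begin{definition}\label{def:type}
A \emph{symmetry} of $\mu$ is a smooth conformal diffeomorphism $g:U\to g(U)$
between open subsets of $X$, for which there is a continuous function $J_g>0$ on $U$
with
\[
 \mu(gE)=\int_EJ_g\,d\mu\qquad\text{for all Borel }E\subset U .
\]
A Borel function $Y$ on $X\times(0,\infty)$ is \emph{invariant} if, for each symmetry,
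\begin{equation}\label{eq:invariant}
 Y(gx,a)=Y(x,aJ_g(x))\qquad\text{for almost every }(x,a)\in U\times(0,\infty).
\end{equation}
Null sets refer to $\mu\otimes da$. We say that $\mu$ has \emph{conformal type}
$\mathrm{III}_1$ if every bounded invariant function agrees almost everywhere with a
function of $x$ alone.
\end{definition}

The name is borrowed from ergodic theory, where \eqref{eq:invariant} expresses
invariance under the Maharam extension.

\begin{theorem}\label{thm:weyl}
Let $\mu$ be Ahlfors $\alpha$-regular, $\alpha>0$, and of conformal type
$\mathrm{III}_1$. Then, for every real $f\in\LL(\mu)$,
\begin{equation}\label{eq:weyl}
 \lim_{j\to\infty}j\,\lambda_j^\pm(T(f))=\frac{c_d}\alpha\int f_\pm\,d\mu .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:signs}, Theorem~\ref{thm:remainder} and the stability properties in
Section~\ref{subsec:ideals}, it suffices to treat $f\ge0$.
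Fix $0<\varepsilon<1$. For $B\in\cL_{1,\infty}$ put
\[
 \nu_s(B)=\frac1\varepsilon\int_s^{(1+\varepsilon)s}d_B(\tau)\,d\tau .
\]
Then
\begin{equation}\label{eq:nu}
 s\,d_B((1+\varepsilon)s)\le\nu_s(B)\le s\,d_B(s)\le\|B\|_{1,\infty}.
\end{equation}
For $0<\eta\le\frac12$, the first inequality in \eqref{eq:fan} gives
\begin{equation}\label{eq:nu-stable}
 \nu_s(B')\le\nu_s(B)+\frac{2\eta}\varepsilon\|B\|_{1,\infty}+s\,d_{B-B'}(\eta s).
\end{equation}
The last term is at most $\eta^{-1}\|B-B'\|_{1,\infty}$. If $B-B'\in\cL_1$, it tends
to zero with $s$, and therefore $\nu_s(B)-\nu_s(B')\to0$.

\emph{Step 1: limit functionals.}
By \eqref{eq:nu}, \eqref{eq:nu-stable} and Theorem~\ref{thm:remainder}, the functions
$f\mapsto\nu_s(T(f))$ are uniformly bounded and equicontinuous on bounded sets of
nonnegative $f\in\LL(\mu)$. This space is separable. So every sequence of levels
tending to zero has a subsequence $s_i$ for which
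\[
 \cN(f)=\lim_{i\to\infty}\nu_{s_i}(T(f))
\]
exists for all $f\ge0$. The functional $\cN$ is continuous and monotone, and
$\cN(f)\le C\|f\|_{\LL}$. Moreover,
\begin{equation}\label{eq:additive}
 \cN(f_1+f_2)=\cN(f_1)+\cN(f_2)\qquad\text{if }f_1f_2=0 .
\end{equation}
For bounded functions vanishing outside disjoint compact sets, this follows from
Lemma~\ref{lem:lower-order}, since $K(f_1)+K(f_2)$ is a direct sum. It extends by
inner regularity and continuity.

Consequently, for each $a>0$, the set function $E\mapsto\cN(a\mathbf1_E)$ is a finite
measure, absolutely continuous with respect to $\mu$. For rational $a$ choose finite
Borel densities $z_a$, nondecreasing in $a$. Set
$z(x,a)=\inf\{z_q(x):q\in\mathbb Q,\ q>a\}$. This function is Borel and right
continuous in $a$. By continuity of $\cN$, it is the required density for every $a>0$.
Approximation from above by simple functions gives
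\begin{equation}\label{eq:representation}
 \cN(h\mathbf1_E)=\int_Ez(x,h(x))\,d\mu(x)
\end{equation}
whenever $E$ is compact and $h$ is continuous and positive on $E$.

\emph{Step 2: homogeneity.}
Let $g:U\to g(U)$ be a symmetry and let $E\subset U$ be compact. The map
$h\mapsto J_g^{1/2}\,h\circ g$ is unitary from $L_2(gE,\mu)$ onto $L_2(E,\mu)$.
It transforms $K(\mathbf1_{gE})$ into the operator with kernel
\[
 J_g(x)^{1/2}\,G(gx,gy)\,J_g(y)^{1/2}.
\]
Choose $\chi\in C_c^\infty(U)$ equal to $1$ near $E$. By the change of variables
formula for pseudodifferential operators, $\chi(x)(G(gx,gy)-G(x,y))\chi(y)$ is the
kernel of a classical operator of order $-d$ with principal symbol
\[
 \chi^2\bigl(|\det Dg|^{-1}\,|(Dg^{\mathsf T})^{-1}\xi|^{-d}-|\xi|^{-d}\bigr).
\]
This symbol vanishes because $g$ is conformal. By Lemma~\ref{lem:lower-order},
$K(\mathbf1_{gE})$ is unitarily equivalent to a trace class perturbation of
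$K(J_g\mathbf1_E)$. Hence $\cN(a\mathbf1_{gE})=\cN(aJ_g\mathbf1_E)$ for all $a>0$.
In view of \eqref{eq:representation},
\[
 \int_Ez(gx,a)J_g(x)\,d\mu(x)=\int_Ez(x,aJ_g(x))\,d\mu(x).
\]
Since $E$ is arbitrary, $Y(x,a)=z(x,a)/a$ is invariant. Applying the hypothesis to
$\arctan Y$ shows that $Y$ is almost everywhere a function of $x$. By Fubini's theorem
and the continuity of $\cN$,
\begin{equation}\label{eq:homogeneous}
 \cN(a\mathbf1_E)=a\,\cN(\mathbf1_E)\qquad\text{for all Borel }E\text{ and all }a>0 .
\end{equation}

\emph{Step 3: the constant.}
Fix a Borel set $E$. Put $B=T(\mathbf1_E)$ and $c=c_d\mu(E)/\alpha$. Since
$\nu_s(aB)=a\nu_{s/a}(B)$, identity \eqref{eq:homogeneous} says that
$\nu_{s_i/a}(B)\to\cN(\mathbf1_E)$ for every $a>0$. On the other hand,
\eqref{eq:ahlfors-sum} gives
\[
 \Phi(s):=\int_s^\infty d_B(\tau)\,d\tau=\sup_{N\ge0}\bigl(S_N(B)-Ns\bigr)
 =c\log\frac1s+O(1),\qquad 0<s\le2 .
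\]
We have $\varepsilon\nu_s(B)=\Phi(s)-\Phi((1+\varepsilon)s)$. So, for $L>0$ and $s\le1$,
\[
 \int_1^{e^L}\nu_{s/a}(B)\,\frac{da}a
 =\frac1\varepsilon\int_1^{1+\varepsilon}
   \bigl(\Phi(\tau se^{-L})-\Phi(\tau s)\bigr)\frac{d\tau}\tau
 =\theta_\varepsilon cL+O(1),
\]
where $\theta_\varepsilon=\varepsilon^{-1}\log(1+\varepsilon)$. The error is uniform in
$s$ and $L$. By dominated convergence, the left-hand side tends to
$L\,\cN(\mathbf1_E)$ along $s_i$. Letting $L\to\infty$ gives
$\cN(\mathbf1_E)=\theta_\varepsilon c$.

By \eqref{eq:additive}, \eqref{eq:homogeneous} and continuity,
\[
 \cN(f)=\theta_\varepsilon\,\frac{c_d}\alpha\int f\,d\mu,\qquad f\ge0 .
\]
This value does not depend on the subsequence, so it is the limit of $\nu_s(T(f))$ as
$s\downarrow0$. Now let $\varepsilon\downarrow0$ in \eqref{eq:nu}. We obtain
$s\,d_{T(f)}(s)\to c_d\alpha^{-1}\int f\,d\mu$, which is equivalent to \eqref{eq:weyl}.
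\end{proof}

By the Birman--Schwinger principle, \eqref{eq:weyl} is also a semiclassical law. The
number of negative eigenvalues of the form sum $h^d(1-\Delta)^{d/2}-f\mu$ equals
$h^{-d}\bigl(c_d\alpha^{-1}\int f_+\,d\mu+o(1)\bigr)$ as $h\downarrow0$.

\subsection{Limit sets and self-similar sets}

A self-similar set is called \emph{nonlattice} if the logarithms of its contraction
ratios generate a dense subgroup of $\RR$.

\begin{corollary}\label{cor:sets}
The measures in Theorem~\ref{thm:D} are Ahlfors regular and of conformal type
$\mathrm{III}_1$. Hence they satisfy \eqref{eq:weyl}.
\end{corollary}

\begin{proof}
(1) Passing to a subgroup of finite index does not change the limit set, so we may
assume that the group $\Gamma$ is torsion free. By Sullivan \cite{Sul79}, $\mu$ is the
Patterson--Sullivan measure of $\Gamma$ and is Ahlfors $\alpha$-regular with $\alpha>0$.
Each $g\in\Gamma$ is a symmetry, with $J_g=|g'|^\alpha$. After a linear change of the
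variable $\log a$, the maps
\[
 (x,a)\longmapsto(gx,\,a/J_g(x))
\]
give the action of $\Gamma$ on the space of horospheres of $\mathbb H^{d+1}$. Roblin
\cite[Chapter~2]{Rob03} proved that this action is ergodic for the measure class of
$\mu\otimes da$, provided that $\mu$ is carried by the conical limit set and the length
spectrum is not arithmetic. The first condition holds by convex cocompactness. The
second holds for every nonelementary Kleinian group \cite{Kim06}. So invariant functions
are constant almost everywhere.

(2) Let $g_1,\dots,g_m$ be the similarities and $\rho_1,\dots,\rho_m$ their ratios, and
put $q_i=\rho_i^\alpha$. Then $\sum q_i=1$ and $\mu$ is Ahlfors $\alpha$-regular
\cite{Hut81}. There is a bounded open set $U$ with $\mu(U)=1$ such that the sets $g_iU$
are disjoint and contained in $U$ \cite{Sch94}. Each $g_i|_U$ is a symmetry with
$J_{g_i}=q_i$. Let $Y$ be bounded and invariant, and put $y(a)=\int Y(x,a)\,d\mu(x)$. Then
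\[
 y(a)=\sum_iq_i\int Y(g_ix,a)\,d\mu(x)=\sum_iq_i\,y(q_ia)
 \qquad\text{for almost every }a .
\]
By the Choquet--Deny theorem \cite{CD60}, a bounded solution of this equation is invariant
under the closed group generated by the $q_i$. This group is $(0,\infty)$, so $y$ equals a
constant $y_0$ almost everywhere. For almost every $a$, the mean of $Y(\cdot,a)$ over each
set $g_{i_1}\cdots g_{i_l}U$ is $y(q_{i_1}\cdots q_{i_l}a)=y_0$. These sets generate the Borel
sets modulo null sets. Hence $Y=y_0$ almost everywhere.
\end{proof}

\subsection{Two counterexamples}

\begin{proposition}\label{prop:examples}
Let $X=\RR/2\pi\mathbb Z$ and $P=\Lambda^{-1/2}$.

\textup{(i)} There is an Ahlfors regular measure for which $j\sigma_j(T(1))$ has no limit.

\textup{(ii)} There is a measure satisfying \eqref{eq:doubling} for which $T(1)$ belongs to
$\cL_{1,\infty}$ but is not measurable.
\end{proposition}

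\begin{proof}
Start from $[0,1]$. At step $i$, replace each interval by its two end subintervals of
relative length $\rho_i\in\{\frac14,\frac1{16}\}$. Let $\mu$ give mass $2^{-n}$ to each
interval of level $n$. For $x\in\supp\mu$ we have
$\mu(B(x,\rho_1\cdots\rho_n))=2^{-n}$. So \eqref{eq:doubling} holds, and $r_{2^n}(x)$ is
comparable to $\rho_1\cdots\rho_n$.

For (ii), use the two ratios in alternating blocks of rapidly increasing length. Then
$\log(1/r_t)/\log t$ has lower limit $2$ and upper limit $4$, along sequences that do not
depend on $x$. Theorems~\ref{thm:remainder} and~\ref{thm:dixmier}(i) give the assertion.

For (i), take $\rho_i=\frac1{16}$ for all $i$. Then $\mu$ is Ahlfors $\frac14$-regular. Suppose
that $j\sigma_j(T(1))$ converges. By \eqref{eq:ahlfors-sum} and Remark~\ref{rem:log}, we must
have $j\sigma_j(L_\mu)\to4$.

Define a kernel $k_n$ as follows. If $x$ and $y$ lie in the same interval of level $n$, let
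$k_n(x,y)=n\log16$. Otherwise let $k_n(x,y)=\log(1/|x'-y'|)$, where $x'$ and $y'$ are the left
endpoints of their intervals of level $n$. The corresponding operator has rank at most $2^n$.
Let $l$ be the last level at which $x$ and $y$ share an interval. Then
$\frac78\,16^{-l}\le|x-y|\le16^{-l}$, and so
\[
 \Bigl|\log\frac1{|x-y|}-k_n(x,y)\Bigr|\le
 \begin{cases}
 (l-n)\log16+\log\frac87,&l\ge n,\\[2pt]
 \frac87\,16^{l-n},&l<n .
 \end{cases}
\]
For fixed $x$, the points $y$ with a given $l$ have mass $2^{-l-1}$. Schur's test gives
\[
 \sigma_{2^n}(L_\mu)\le2^{-n}\Bigl(\log16+\log\frac87+\frac4{49}\Bigr)<3\cdot2^{-n}.
\]
This contradicts $j\sigma_j(L_\mu)\to4$.
\end{proof}

\end{document}
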